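\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rtf}{\rho^{\rm TF}}
\newcommand{\real}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\Ex}{\textnormal{Ex}}

\title[The filling of subshells in large atoms]{The filling of subshells in large atoms and the rule that replaces Madelung's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Fermi's formula gives the occupation of every angular momentum sector of a large neutral atom, with an error bound that is uniform in the angular momentum. For angular momenta of order $Z^{1/3}$ we obtain the optimal error: away from thresholds, the number of filled subshells is asymptotically Fermi's value rounded to the nearest integer.
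\end{abstract}

\maketitle

\section{Introduction}

According to Madelung's rule, the subshells of neutral atoms are filled in order of increasing $n+\ell$. Bjerg, Fournais, Hearnshaw and Solovej \cite{BFHS} showed that this cannot remain true for large non-relativistic atoms. Their theorem identifies a lower limit of the occupation numbers, to leading order and for almost every value of the scaled angular momentum. Here we prove that the limit exists for all angular momenta, and we find the filling rule that holds in the bulk of the atom.

We work in units where $\hbar=2m=e=1$. For an integer $Z\ge1$ let
$$
H_N=\sum_{i=1}^N\Big(-\Delta_i-\frac Z{|x_i|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
$$
act on $\bigwedge^NL^2(\real^3,\mathbb C^2)$, and put $E_N=\inf\sigma(H_N)$. Let $\Psi$ be any normalized ground state of $H_Z$, with one-particle density matrix $\gamma_\Psi$, and let $P_\ell$ be the projection onto angular momentum $\ell$. A subshell has room for $2(2\ell+1)$ electrons, so the number of filled subshells in this sector is measured by
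$$
\nu_\ell=\frac{\Tr[P_\ell\gamma_\Psi]}{2(2\ell+1)}.
$$

Let $\rtf$ be the Thomas-Fermi density of the neutral atom and $\Phi=Z|x|^{-1}-\rtf*|x|^{-1}$ its potential. Then $\Phi^{3/2}=3\pi^2\rtf$ and $\Phi(x)=Z^{4/3}\Phi_1(Z^{1/3}x)$, where $\Phi_1$ is the potential for $Z=1$. With $x_+=\max\{x,0\}$ and $x_-=\min\{x,0\}$, define
$$
\kappa(\lambda)=\frac1\pi\int_0^\infty\big(\Phi_1(r)-\lambda^2r^{-2}\big)_+^{1/2}dr,\qquad
K_\ell=Z^{1/3}\kappa\Big(\frac{\ell+\frac12}{Z^{1/3}}\Big).
$$
The function $\kappa$ is continuous on $[0,\infty)$, and it is positive precisely for $\lambda<\lambda_*$, where $\lambda_*^2=\max_r r^2\Phi_1(r)$.

The prediction $\nu_\ell\approx K_\ell$ is due to Fermi \cite{Fermi}. The shell structure of the mean-field operator $-\Delta-\Phi$ has been studied numerically \cite{Latter}, by WKB quantization \cite{ES}, and rigorously in \cite{BS}. For the many-body ground state, the result of \cite{BFHS} is that
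\begin{equation}\label{eq:old}
\liminf_{Z\to\infty}Z^{-1/3}\nu_{\lceil\lambda Z^{1/3}\rceil}\ge\kappa(\lambda)
\end{equation}
for all $\lambda>0$, with equality for almost all $\lambda$. We know of no later improvement. This leaves open whether the limit exists for any $\lambda$, how fast it is approached, and what happens for fixed $\ell$. Our main result answers these questions.

\begin{thm}\label{thm:main}
\textup{(a)} There is a constant $C$ such that for every $Z\ge1$, every ground state and every $\ell\ge0$,
$$
|\nu_\ell-K_\ell|\le CZ^{1/4}.
$$
\textup{(b)} Let $\lambda_0>0$ and $0<\eta<\frac12$. If $Z$ is large enough, depending only on $\lambda_0$ and $\eta$, then for every ground state and every $\ell\ge\lambda_0Z^{1/3}$,
$$
\big\lfloor K_\ell+\tfrac12-\eta\big\rfloor-\eta\ \le\ \nu_\ell\ \le\ \big\lfloor K_\ell+\tfrac12+\eta\big\rfloor+\eta.
$$
\textup{(c)} For $0<\lambda_0<\lambda_*$ and any choice of ground states,
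$$
\limsup_{Z\to\infty}\ \sup_{\ell\ge\lambda_0Z^{1/3}}|\nu_\ell-K_\ell|=\frac12 .
$$
\end{thm}

By (a), $Z^{-1/3}\nu_\ell\to\kappa(\lambda)$ whenever $\ell Z^{-1/3}\to\lambda\ge0$. Thus \eqref{eq:old} is a limit and an equality for every $\lambda$, including $\lambda=0$. For instance, the number of s-electrons is $2\kappa(0)Z^{1/3}+O(Z^{1/4})$. Numerically $\kappa(0)\approx1.66$, whereas Madelung's rule would give $6^{1/3}\approx1.82$ in its place.

Part (b) says that $\nu_\ell$ is asymptotically the integer nearest to $K_\ell$, unless $K_\ell$ is close to a half-integer. In other words, the subshell with $k$ radial nodes is full if $k+\frac12<K_\ell$ and empty if $k+\frac12>K_\ell$. By (c), the rate of convergence $Z^{-1/3}$ obtained for $\lambda>0$ is optimal, and so is its constant. We do not claim that the exponent in (a) is optimal, and (b) does not cover fixed $\ell$.

The proof in \cite{BFHS} compares energies sector by sector. We instead remove or add one electron in a prescribed orbital and use the eigenvalue equation. A related use of the variational principle appears in Lapa's bounds on momentum occupation numbers \cite{Lapa}. We control the error by an anticommutator, as in the familiar second-moment sum rule, and thereby reduce the problem to the mean square fluctuation of the electrostatic potential. This fluctuation turns out to be smaller than the level spacing in a single sector. Deriving fluctuation bounds from energy asymptotics is an idea from \cite{FSions,SSS}. We also have to rule out that the outer electrons, which cost almost no energy, gather in one sector. The recent preprint \cite{OAI} on the ionization conjecture contains much finer results on the outermost electrons, and it too uses a spatially averaged insertion of an electron. We do not rely on it.

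\section{Thomas-Fermi potential}

Constants $C,c>0$ and $o(\cdot)$ terms are uniform in $\ell$ and in the choice of ground state, and $f\asymp g$ means $cg\le f\le Cg$. Part (a) is trivial for bounded $Z$, so we take $Z$ large. We use the standard facts \cite{Lieb}
\begin{equation}\label{eq:TF}
\int\rtf=Z,\qquad 0<\Phi(r)\le\min\Big\{\frac Zr,\frac{81\pi^2}{r^4}\Big\},\qquad \lim_{r\to\infty}r^4\Phi_1(r)=81\pi^2 .
\end{equation}

\begin{lm}\label{lm:ode}
The functions $y=-r\Phi_1'/\Phi_1$ and $q=r^2\Delta\Phi_1/\Phi_1$ satisfy $1\le y\le4$, $y'>0$ and $q<y(y-1)$.
\end{lm}
\begin{proof}
We have $q=\frac4{3\pi}(r^4\Phi_1)^{1/2}\in(0,12]$, and $y\ge1$ by Newton's theorem. In the variable $t=\log r$,
$$
\dot y=y^2-y-q,\qquad \dot q=\tfrac12(4-y)q .
$$
If $y>4$ somewhere, then $\dot y\ge(y-4)(y+3)$ makes $y$ blow up in finite time. Hence $y\le4$ and $\ddot y\le(2y-1)\dot y$. If $\dot y(t_1)\le0$, it follows that $y$ is non-increasing on $[t_1,\infty)$. Since $q$ is bounded, $y=4$ there. Then $(y,q)$ is the stationary solution $(4,12)$, which contradicts $\Phi_1\le1/r$. So $\dot y>0$.
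\end{proof}

Fix $0<\lambda_0<\lambda_*$. Choose $0<a<b$ such that $r^2\Phi_1\le\lambda_0^2/2$ outside $(a,b)$, and put $I=[a/8,8b]$. For $\lambda\in[\lambda_0,2\lambda_*]$ and $\tau>0$, let $e_0<e_1<\cdots$ be the Dirichlet eigenvalues on $I$ of
$$
-\tau^2\frac{d^2}{dr^2}+v_\lambda,\qquad v_\lambda(r)=\lambda^2r^{-2}-\Phi_1(r).
$$
Clearly
\begin{equation}\label{eq:high}
e_k\ge c\tau^2k^2-C.
\end{equation}

\begin{lm}\label{lm:BS}
The function $\kappa$ is Lipschitz on $[\lambda_0,\infty)$. Put $t_k=k+\frac12-\kappa(\lambda)/\tau$. Given $\eta>0$, the following holds for all small $\tau$, uniformly in $\lambda$: if $|t_k|\ge\eta$, then $e_k$ has the sign of $t_k$ and $|e_k|\ge c\tau|t_k|$.
\end{lm}
\begin{proof}
We have $r^3v_\lambda'=G-2\lambda^2$ with $G=yr^2\Phi_1$, and
$$
G'=(y-q)r\Phi_1>y(2-y)r\Phi_1 .
$$
So $G'>0$ on an interval $(0,r_1]$ with $y(r_1)>2$. In this interval $v_\lambda$ has at most one critical point $r_\lambda$, and it is a non-degenerate minimum. At any critical point $v_\lambda=(y/2-1)\Phi_1$. We may therefore fix $e_*>0$ such that $v_\lambda\ge3e_*$ on $I\setminus(a,b)$ and at all critical points in $I\cap[r_1,\infty)$.

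Then $\{r\in I:v_\lambda\le2e_*\}$ is empty or an interval, and by compactness $|v_\lambda'|\asymp|r-r_\lambda|$ on it. Let $e\le e_*$ and $\{r\in I:v_\lambda<e\}=(\alpha,\beta)$, and put $d=\beta-\alpha$. On this interval
\begin{equation}\label{eq:well}
p^2:=e-v_\lambda\asymp(r-\alpha)(\beta-r),\qquad |v_\lambda'|\le Cd .
\end{equation}
Hence $S(e)=\frac1\pi\int_I(e-v_\lambda)_+^{1/2}dr$ satisfies $0\le S'\le C$ for $e\le e_*$. Since $S(0)=\kappa(\lambda)$ and $|\partial_\lambda v_\lambda|\le C$ on $I$, the function $\kappa$ is Lipschitz.

The Bohr-Sommerfeld rule (see \cite{Olver,DMY}) states that
\begin{equation}\label{eq:BS}
\tau^{-1}S(e_k)=k+\tfrac12+o(1)\qquad\text{if }e_k\le e_* .
\end{equation}
We recall the argument, since we need uniformity in $\lambda$ and $k$. Take $e=e_k$, with real eigenfunction $u$. It suffices to consider sequences along which $d^2/\tau$ is bounded or tends to infinity. In the first case $e_k-\min v_\lambda=O(\tau)$, and \eqref{eq:BS} is the harmonic approximation.

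In the second case $\delta=\tau^{2/3}d^{-1/3}\ll d$. In the variable $(r-\alpha)/\delta$ the equation converges, along a subsequence, to Airy's equation. As $|u|$ is increasing to the left of $\alpha$, a multiple of $u$ converges locally in $C^1$ to the decaying Airy solution. The same holds at $\beta$. By \eqref{eq:well}, the Liouville-Green approximation \cite[Ch.~6]{Olver} on $[\alpha+M\delta,\beta-M\delta]$ has error at most
$$
C\tau\int_{\alpha+M\delta}^{\beta-M\delta}\big(|v_\lambda''|p^{-3}+|v_\lambda'|^2p^{-5}\big)dr\le CM^{-3/2}.
$$
Each turning point contributes the phase $\pi/4$, and $u$ has exactly $k$ interior zeros. Letting first $\tau\to0$ and then $M\to\infty$ gives $\tau^{-1}\int_\alpha^\beta p+\pi/2=(k+1)\pi+o(1)$, which is \eqref{eq:BS}.

If $e_k\le e_*$, the lemma now follows from $S(e_k)-S(0)=\tau(t_k+o(1))$. If $e_k>e_*$, then $e_k\ge c\tau|t_k|$ by \eqref{eq:high}, and it remains to see that $t_k>0$. This is trivial if $\kappa(\lambda)=0$. Otherwise $S(e_*)\ge\kappa(\lambda)+c$, and Weyl's law gives $\tau k\ge S(e_*)-o(1)$.
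\end{proof}

\section{Many-body formulation}

Let $h=-\Delta-\Phi$ on $L^2(\real^3,\mathbb C^2)$, let $\Pi$ be its negative spectral projection, and put
$$
D(f)=\frac12\iint\frac{f(x)f(y)}{|x-y|}dxdy,\qquad \Ex(\Pi)=\frac12\iint\frac{|\Pi(x,y)|^2}{|x-y|}dxdy,
$$
with spins summed. We quote two deep results. The first is the upper bound in the Dirac-Schwinger asymptotics of Fefferman and Seco \cite{FS} (see also \cite{Ivrii}):
\begin{equation}\label{eq:FS}
E_Z\le\Tr[h_-]-D(\rtf)-\Ex(\Pi)+o(Z^{5/3}).
\end{equation}
Here $\Ex(\Pi)$ equals Dirac's exchange term up to $o(Z^{5/3})$. The second is the correlation estimate of Graf and Solovej \cite{GS}, which builds on \cite{Bach}. For a normalized antisymmetric $\Theta$ with density $\rho_\Theta$, and for $0<\epsilon<1/6$,
\begin{multline}\label{eq:GS}
\Big\langle\Theta,\sum_{i<j}|x_i-x_j|^{-1}\Theta\Big\rangle\ge D(\rho_\Theta)-\Ex(\Pi)\\
-C_\epsilon\|\rho_\Theta+\rho_\Pi\|_{5/3}^{5/6}\,\|\rho_\Theta+\rho_\Pi\|_1^{1/6+\epsilon}\big(\Tr[\gamma_\Theta(1-\Pi)]\big)^{1/3-\epsilon}.
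\end{multline}
Part (a) of the theorem needs only \eqref{eq:FS}, and only with an error $O(Z^{5/3})$.

We write $\E$ for the expectation over the positions $X=(x_1,\dots,x_N)$ in the state under consideration, which is $\Psi$ unless stated otherwise, and $\rho=\rho_\Psi$. For a ground state $\Theta$ of $H_N$ and a bounded real Lipschitz function $F(X)$, not necessarily symmetric,
\begin{equation}\label{eq:IMS}
\langle F\Theta,(H_N-E_N)F\Theta\rangle=\E|\nabla F|^2 .
\end{equation}

Put $s=Z^{-2/3}$. Let $\omega_j$ be the uniform probability density on the ball with center $x_j$ and radius $s_j=\min\{s,(|x_j|/Z)^{1/2}\}$, and define
$$
\hat\rho=\sum_j\omega_j,\qquad \cD=D(\hat\rho-\rtf),\qquad \varphi=(\hat\rho-\rtf)*|x|^{-1}.
$$
Then $\|\nabla\varphi\|_2^2=8\pi\cD$. We shall use the duality bound
\begin{equation}\label{eq:dual}
\Big|\int gf\Big|\le C\|\nabla g\|_2D(f)^{1/2},\qquad g\in\dot H^1(\real^3).
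\end{equation}
The deviation of the true potential from the mean field is
$$
V(x)=V(x;X)=\sum_j|x-x_j|^{-1}-\rtf*|x|^{-1}.
$$

\begin{lm}\label{lm:D}
Let $N\in\{Z,Z+1\}$ and let $\Theta$ be a normalized $N$-electron state with energy at most $E_Z+Z^{5/3}$. Then its kinetic energy is at most $CZ^{7/3}$, and in this state
$$
\big(\Tr[h\gamma_\Theta]-\Tr[h_-]\big)+\E\cD\le CZ^{5/3},\qquad \E\|V-\varphi\|_2^2\le CZ^{8/15}.
$$
\end{lm}
\begin{proof}
The hydrogenic bound $\sum_i(-\frac12\Delta_i-Z/|x_i|)\ge-CZ^{7/3}$ shows that the kinetic energy and $\E\sum_jZ/|x_j|$ are at most $CZ^{7/3}$. By Newton's theorem,
$$
\sum_{i<j}\frac1{|x_i-x_j|}\ge\cD-D(\rtf)+\sum_j\Big(\int\omega_j\,(\rtf*|x|^{-1})-\frac C{s_j}\Big).
$$
Replacing $\omega_j$ by the point mass at $x_j$ costs at most
$$
\int_{|y-x_j|<s_j}\frac{\rtf(y)}{|y-x_j|}dy\le CZ^{3/2}s_j^2|x_j|^{-3/2}\le C(Z/|x_j|)^{1/2}.
$$
Therefore
$$
H_N\ge\sum_jh_j-D(\rtf)+\cD-C\sum_j\big(Z^{2/3}+(Z/|x_j|)^{1/2}\big).
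$$
By Cauchy-Schwarz the last sum has expectation at most $CZ^{5/3}$. Together with \eqref{eq:FS} this gives the first estimate.

Next, $0\le V-\varphi\le\sum_j|x-x_j|^{-1}1(|x-x_j|<s)$. Fix $0\le\zeta\in C_c^\infty(\real^3)$ equal to $1$ on $B(0,4)$, and let $\zeta_s=\zeta(\cdot/s)$. Since $\zeta_s*\hat\rho(z)\ge\#\{j:|x_j-z|\le3s\}$,
$$
\|V-\varphi\|_2^2\le Cs\,\#\{(i,j):|x_i-x_j|\le2s\}\le Cs^{-2}\|\zeta_s*\hat\rho\|_2^2 .
$$
Plancherel's theorem gives $\|\zeta_s*(\hat\rho-\rtf)\|_2^2\le Cs^4\cD$. Young's inequality gives $\|\zeta_s*\rtf\|_2^2\le Cs^{27/5}\|\rtf\|_{5/3}^2= Cs^{27/5}Z^{14/5}$. The second estimate follows.
\end{proof}

Let $[f]_r$ denote the mean of $f$ over the sphere $|x|=r$. At distances of order $Z^{-1/3}$, Lemma~\ref{lm:D} shows that $\varphi$ is at most of order $Z$, which is the level spacing in a sector. For part (b) we need slightly more.

\begin{lm}\label{lm:fine}
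For every $c_0>0$ we have $\sup_{r\ge c_0Z^{-1/3}}\E[\varphi^2]_r=o(Z^2)$.
\end{lm}
\begin{proof}
We first show that, uniformly for normalized $Z$-electron states $\Theta$ with energy at most $E_Z+Z^{3/2}$,
\begin{equation}\label{eq:mean}
D(\rho_\Theta-\rtf)=o(Z^{5/3}).
\end{equation}
For $t>0$ let $\Pi_t=1(h<-tZ^{4/3})$. Lemma~\ref{lm:D} gives $\Tr[\Pi_t(1-\gamma_\Theta)]\le CZ^{1/3}/t$. By Weyl's law $Z^{-1}\Tr\,\Pi_t\to(3\pi^2)^{-1}\int(\Phi_1-t)_+^{3/2}$, and this tends to $1$ as $t\to0$. So $\Tr[\gamma_\Theta(1-\Pi)]=o(Z)$. The Cwikel-Lieb-Rozenblum and Lieb-Thirring inequalities give $\|\rho_\Theta+\rho_\Pi\|_1\le CZ$ and $\|\rho_\Theta+\rho_\Pi\|_{5/3}\le CZ^{7/5}$. Thus \eqref{eq:GS} yields
$$
\langle\Theta,H_Z\Theta\rangle\ge\Tr[h_-]-D(\rtf)-\Ex(\Pi)+D(\rho_\Theta-\rtf)-o(Z^{5/3}),
$$
and \eqref{eq:mean} follows from \eqref{eq:FS}.

Fix $\theta>0$, put $d=\theta Z^{-1/3}$, and let $\varphi_d(x)$ be the mean of $\varphi$ over $B(x,d)$. For $\psi=\varphi-\varphi_d$, integration along rays gives
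$$
[\psi^2]_r\le Cr^{-2}\|\psi\|_2\|\nabla\psi\|_2\le Cr^{-2}d\,\cD .
$$
The expectation of this is at most $Cc_0^{-2}\theta Z^2$. It therefore suffices to show, for fixed $\theta$, that $\E\varphi_d(x)^2=o(Z^2)$ uniformly in $x$.

Let $g$ be the Coulomb potential of the uniform unit charge on $B(x,d)$, and let $\xi=\sum_jg(x_j)-\int g\rtf$. Then
$$
|\varphi_d(x)-\xi|\le CZs^2\|\Delta g\|_\infty\le C_\theta Z^{2/3},\qquad |\nabla\xi|^2\le CZd^{-4}=C_\theta Z^{7/3}.
$$
Suppose that $m=\E\xi_+^2\ge Z$. By \eqref{eq:IMS}, the state $\Theta=m^{-1/2}\xi_+\Psi$ has energy at most $E_Z+C_\theta Z^{4/3}$. Jensen's inequality, \eqref{eq:dual} and \eqref{eq:mean} give
$$
m^{1/2}\le m^{-1}\E\xi_+^3=\int g(\rho_\Theta-\rtf)\le Cd^{-1/2}o(Z^{5/6})=o(Z).
$$
The same argument applies to $-\xi$.
\end{proof}

\section{Outer electrons}

Put
$$
R_0=Z^{-5/21},\qquad R_1=Z^{5/21},\qquad A=R_0^{-2}=Z^{10/21}.
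$$
Let $n(r)=\#\{j:|x_j|\ge r\}$ and $\Omega_R=\{R/2\le|x|\le2R\}$. For a function $F(X)$ we write $\|F\|_\E=(\E F^2)^{1/2}$.

We begin with bounds that hold for every configuration of $N\in\{Z,Z+1\}$ electrons and every $r\ge Z^{-1/3}$. Apply \eqref{eq:dual} to $f=\hat\rho-\rtf$ and to radial cutoffs on the scale $r$. By \eqref{eq:TF},
\begin{equation}\label{eq:count}
cr^{-3}-C(r\cD)^{1/2}\le n(r)\le1+Cr^{-3}+C(r\cD)^{1/2}.
\end{equation}
Let $k_x(y)=|x|^{-1}-|x-y|^{-1}$ and $M_r=r^{3/2}\cD^{1/2}+rn(r)$. Then
\begin{equation}\label{eq:dipole}
\Big|\sum_{|x_j|<r}k_x(x_j)\Big|\le\frac{CM_r}{|x|^2}\qquad\text{for }|x|\ge4r .
\end{equation}
To see this, let $g$ be $k_x$ times a radial cutoff that equals $1$ on $B(0,2r)$ and is supported in $B(0,3r)$. Then $|g|+r|\nabla g|\le Cr|x|^{-2}$. The mean value property gives $\int g\rtf=0$, and $\int g\omega_j=k_x(x_j)$ if $|x_j|<r$. Each of the other $n(r)$ electrons contributes at most $Cr|x|^{-2}$ to $\int g\hat\rho$. Now use \eqref{eq:dual}.

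Since $Z^{5/6}R_0^{1/2}=R_0^{-3}$, Lemma~\ref{lm:D} and \eqref{eq:count} give, for fixed $0<\delta\le1$,
\begin{equation}\label{eq:start}
\|n(\delta R_0)\|_\E\le C_\delta R_0^{-3},\qquad \|M_{\delta R_0}\|_\E\le C_\delta A .
\end{equation}
We denote the potential of the nucleus and of all electrons but the first by
$$
W_1(x)=Z|x|^{-1}-\sum_{j\ge2}|x-x_j|^{-1},
$$
so that $H_N=H_{N-1}-\Delta_1-W_1(x_1)$. The next lemma is due to Seco, Sigal and Solovej \cite{SSS}. We include the short proof.

\begin{lm}\label{lm:mu}
The electron affinity $\mu=E_Z-E_{Z+1}$ satisfies $0\le\mu\le CA^2$.
\end{lm}
\begin{proof}
By the HVZ theorem $\mu\ge0$, and if $\mu>0$ then $H_{Z+1}$ has a ground state. We work in this state, to which Lemma~\ref{lm:D} applies. Let $r=\delta R_0$, where $\delta$ is so small that \eqref{eq:count} gives $\E n(8r)\ge cR_0^{-3}$. If $|x_1|\ge4r$, then by \eqref{eq:dipole}
$$
W_1(x_1)=\sum_{j\ge2}k_{x_1}(x_j)\le CM_r/r^2 .
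$$
Use \eqref{eq:IMS} with a cutoff $F(x_1)$ that vanishes for $|x_1|\le4r$ and equals $1$ for $|x_1|\ge8r$. Since $H_Z\ge E_Z$, symmetry and \eqref{eq:start} give
$$
\mu\,\E n(8r)\le Cr^{-2}\E\big[n(r)(M_r+1)\big]\le CR_0^{-7}.\qedhere
$$
\end{proof}

From now on $N=Z$. The following lemma says that the dipole strength of the electrons outside $R_0$ is dominated by those nearest to $R_0$. The reason is that a distant electron could otherwise lower the energy by moving inwards.

\begin{lm}\label{lm:U}
Let $U=M_{R_0}+\sum_{|x_j|\ge R_0}\min\{|x_j|,R_1\}$. Then $\|U\|_\E\le CA$.
\end{lm}
\begin{proof}
For $R_0\le r\le R_1$ we have $n(r)\le U/r$. Moreover $W_1(x)=|x|^{-1}+\sum_{j\ge2}k_x(x_j)$ and $k_x(y)\le\min\{|y|,|x|\}/|x|^2$. With \eqref{eq:dipole} this gives
\begin{equation}\label{eq:W1}
W_1(x)\le CU/r^2\qquad\text{if }4R_0\le r\le R_1,\quad |x|\ge r,\quad |x_1|\ge r .
\end{equation}

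Let $|z|>\sigma>0$ and $d(z)=\min_{j\ge2}|z-x_j|$. Suppose that $F$ is real, bounded, Lipschitz, symmetric in $x_2,\dots,x_Z$, and zero when $d(z)\le\sigma$. We claim that
\begin{equation}\label{eq:move}
\E\big[F^2W_1(z)\big]\le\E\big[F^2(W_1(x_1)+\pi^2\sigma^{-2})+|\nabla F|^2\big].
\end{equation}
Fix $x_1$ and its spin. Then $\Theta=(F\Psi)(x_1,\cdot)$ is a state of $Z-1$ electrons, none of which is in $B(z,\sigma)$. Form its wedge product with the Dirichlet ground state of this ball. The terms of the wedge product have disjoint supports, so Newton's theorem and the variational principle give
$$
E_Z\|\Theta\|^2\le\big\langle\Theta,(H_{Z-1}+\pi^2\sigma^{-2}-W_1(z))\Theta\big\rangle .
$$
Integrating over $x_1$ and using \eqref{eq:IMS} proves \eqref{eq:move}.

Now let $32^6R_0\le R\le R_1$, and put
$$
L=(R/R_0)^{1/6},\qquad t=R/L,\qquad\theta=L^{-2}.
$$
Let $m=1+\sum_{j\ge2}\zeta(x_j/t)^2$, where $0\le\zeta\le1$ is Lipschitz, vanishes for $|x|\le1/8$, and equals $1$ for $|x|\ge1/4$. Then $|\nabla m|^2\le Cm/t^2$. Choose functions $G_k$ of $m$, for $k\ge0$, supported in $2^{k-1}\le m\le2^{k+1}$, such that $\sum G_k^2=1$ and $\sum|\nabla G_k|^2\le Ct^{-2}$. Put $\sigma_k=t(\theta2^{-k})^{1/3}\le t/8$. For $z\in\Omega_t$ we apply \eqref{eq:move} with $\sigma=\sigma_k$ and
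$$
F=\chi(x_1)\,G_k\,g(d(z)/\sigma_k).
$$
Here $\chi$ increases from $0$ at $|x_1|=R/2$ to $1$ at $|x_1|=R$, and $g$ increases from $0$ at $1$ to $1$ at $2$, both linearly. We then average over $z\in\Omega_t$ and sum over $k$.

Consider the left side of \eqref{eq:move}. For $r\le2t$, Newton's theorem gives
$$
[W_1]_r=\frac1r+\sum_{j\ge2}\Big(\frac1r-\frac1{|x_j|}\Big)_+\ge\frac{n(R)}{4t}.
$$
On the support of $G_k$, at most $2^{k+1}$ of the balls $B(x_j,2\sigma_k)$ with $j\ge2$ meet $\Omega_t$. So $g\ne1$ only on a fraction $C\theta$ of $\Omega_t$. By \eqref{eq:W1}, on the support of $\chi G_k$ the average of $g^2W_1(z)$ is at least $n(R)/(4t)-C\theta U/t^2$.

On the right side, $W_1(x_1)\le CU/R^2$. The other terms add up to at most $Ct^{-2}(m/\theta)^{2/3}1(|x_1|\ge R/2)$, and there $m\le n(t/8)\le8U/t$. Multiplying by $Z$ and using the symmetry of $|\Psi|^2$, we obtain
$$
\frac{\E n(R)^2}t\le C\,\E\Big[n(R/2)\Big(\frac U{R^2}+\frac{\theta U}{t^2}+\frac{U^{2/3}}{\theta^{2/3}t^{8/3}}\Big)\Big].
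$$
Let $\mathcal U=A+\|U\|_\E$, which is finite. Since $n(R/2)\le2U/R$ and $\mathcal U^{-1/3}\le R_0^{2/3}$,
$$
\|Rn(R)\|_\E^2\le C\big(L^{-1}\mathcal U^2+L^3R^{-2/3}\mathcal U^{5/3}\big)\le C(R_0/R)^{1/6}\,\mathcal U^2 .
$$

Finally, $U\le M_{R_0}+2\sum_RRn(R)$, with the sum over $R=2^iR_0\le R_1$, $i\ge0$. We use \eqref{eq:start} for $i<i_0$ and the last estimate for $i\ge i_0\geq30$. This gives $\mathcal U\le C2^{i_0}A+C2^{-i_0/12}\mathcal U$, and it remains to fix $i_0$ large.
\end{proof}

\begin{lm}\label{lm:shell}
For all $0<R\le R_1$,
$$
\E\int_{\Omega_R}V^2dx\le\frac{CA^2}R,\qquad \E n(R/2)\le\frac{CA^2}{R^2}.
$$
Moreover $\E n(R_1/2)\le CA^{1/2}$.
\end{lm}
\begin{proof}
Let $R\le8R_0$. By Hardy's inequality and Lemma~\ref{lm:D}, the first quantity is at most $C(R^2Z^{5/3}+Z^{8/15})\le CA^2/R$. The second is at most $Z\le CA^2/R^2$.

Let $8R_0\le R\le R_1$. Lemma~\ref{lm:U} gives $\E n(R/2)\le CA/R$, which implies both claims about $n$. Next, $V(x)=\Phi(x)-\sum_jk_x(x_j)$, and $\Phi\le CA/R^2$ on $\Omega_R$. As a function of $x$, $k_x(y)$ has $L^2(\Omega_R)$-norm at most $CR^{-1/2}\min\{|y|,R\}$. We use this for the electrons outside $R_0$, and \eqref{eq:dipole} for the others. The result is $\int_{\Omega_R}V^2\le C(A+U)^2/R$.
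\end{proof}

\section{Occupation numbers}

To $u\in L^2(\real_+)$ we associate the $2(2\ell+1)$ orbitals $f=r^{-1}u(r)Y_{\ell m}$, with both values of the spin. Define $\gamma_\ell$ by letting $\langle u,\gamma_\ell u\rangle$ be the average of $\langle f,\gamma_\Psi f\rangle$ over these orbitals. Then $0\le\gamma_\ell\le1$ and $\Tr\,\gamma_\ell=\nu_\ell$. The radial part of $h$ is
$$
h_\ell=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}-\Phi .
$$
For a compact interval $J\subset(0,\infty)$ put
$$
Q_J(u)=\int_J|u(r)|^2\Big[\E V(x)^2+\int_{|y|\in J}\frac{\rho(y)}{|x-y|^2}dy\Big]_rdr .
$$
The key estimate says that an approximate eigenfunction of $h_\ell$ is nearly full or nearly empty, according to the sign of its energy.

\begin{lm}\label{lm:key}
Let $u\in H^2(\real_+)$ be supported in $J$, and let $\varepsilon\in\real\setminus\{0\}$. Then
$$
\big|\langle u,\gamma_\ell u\rangle-1_{\varepsilon<0}\|u\|^2\big|\le\frac C{\varepsilon^2}\Big(\|(h_\ell-\varepsilon)u\|^2+Q_J(u)+1_{\varepsilon<0}\,\mu^2\|u\|^2\Big).
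$$
\end{lm}
\begin{proof}
Let $f$ be one of the orbitals, and let $a(f)$ and $a^*(f)$ be its annihilation and creation operators. They have norm $\|f\|$. Integration variables now include spin. The eigenvalue equation gives
\begin{align}
(H_{Z-1}-E_Z+\varepsilon)\,a(f)\Psi&=-a((h-\varepsilon)f)\Psi-B_-,\label{eq:rem}\\
(H_{Z+1}-E_Z-\varepsilon)\,a^*(f)\Psi&=a^*((h-\varepsilon)f)\Psi+B_+,\label{eq:add}
\end{align}
where, with $\hat X_i$ denoting the configuration without $x_i$,
\begin{align*}
B_-(X')&=\sqrt Z\int\overline{f(x)}\,V(x;X')\Psi(x,X')dx,\\
B_+(x_0,\dots,x_Z)&=(Z+1)^{-1/2}\sum_{i=0}^Z(-1)^if(x_i)V(x_i;\hat X_i)\Psi(\hat X_i).
\end{align*}

Write $w=|x-y|^{-1}$, $V_x=V(x;y,X')$ and $V_y=V(y;x,X')$. Then $V(x;X')=V_x-w$ and $V(y;X')=V_y-w$. When we expand the two norms, the terms with $V_xV_y$ cancel, and
\begin{multline*}
\|B_-\|^2+\|B_+\|^2=T_1\\
+Z\int\overline{f(x)}f(y)\,(w^2-wV_x-wV_y)\,\Psi(x,X')\overline{\Psi(y,X')}\,dxdydX' .
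\end{multline*}
All integrals converge absolutely by Hardy's inequality. Here and below
$$
T_1=\int|f(x)|^2\,\E V(x)^2dx,\qquad T_2=\iint_{|x|\in J}\frac{\rho(x)|f(y)|^2}{|x-y|^2}dxdy .
$$

The term with $w^2$ is at most $T_2$ in modulus, by Cauchy-Schwarz. In the term with $wV_x$, fix $x$ and let $f_x(y)=f(y)|x-y|^{-1}$. The function $V(x)\Psi$ is antisymmetric, so $\|a(f_x)V(x)\Psi\|\le\|f_x\|\,\|V(x)\|_\E$. This term is therefore bounded by
$$
\int|f(x)|\,\|V(x)\|_\E\,\rho(x)^{1/2}\|f_x\|\,dx\le\tfrac12(T_1+T_2).
$$
The term with $wV_y$ is its complex conjugate. Hence $\|B_-\|^2+\|B_+\|^2\le2(T_1+T_2)$. By the addition theorem for spherical harmonics, the average of $T_1+T_2$ over the orbitals is $Q_J(u)$.

If $\varepsilon>0$, the operator on the left of \eqref{eq:rem} is at least $\varepsilon$, and $\|a(f)\Psi\|^2=\langle f,\gamma_\Psi f\rangle$. If $\varepsilon<-2\mu$, the operator on the left of \eqref{eq:add} is at least $|\varepsilon|/2$, and $\|a^*(f)\Psi\|^2=\langle f,(1-\gamma_\Psi)f\rangle$. In both cases we take norms and average over the orbitals. For $-2\mu\le\varepsilon<0$ the claim is trivial.
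\end{proof}

Choose $0\le\chi_1\in C_c^\infty((\frac12,2))$, equal to $1$ near $1$, such that the functions $\chi_R=\chi_1(\cdot/R)$ with $R\in2^{\mathbb Z}$ satisfy $\sum\chi_R^2=1$. Then $\nu_\ell=\sum_R\Tr[\chi_R\gamma_\ell\chi_R]$. Call $R$ \emph{relevant} if $Z^{-2}\le R\le R_1$. There are $O(\log Z)$ relevant values. For the others, Hardy's inequality with Lemma~\ref{lm:D} (small $R$) and Lemma~\ref{lm:shell} (large $R$) give
\begin{equation}\label{eq:ends}
\sum_{R\text{ not relevant}}\Tr[\chi_R\gamma_\ell\chi_R]\le CZ^{-5/3}+\frac{CA^{1/2}}{\ell+1}.
\end{equation}
Let $J_R=[R/2,2R]$ and $Q_R=Q_{J_R}$. For relevant $R$, Lemma~\ref{lm:shell} gives
\begin{equation}\label{eq:Q}
Q_R(\chi_R)\le CR^{-2}\Big(\E\int_{\Omega_R}V^2+R\,\E n(R/2)\Big)\le CA^2R^{-3}.
\end{equation}

\begin{lm}\label{lm:forb}
If $R$ is relevant and $\ell(\ell+1)\ge2r^2\Phi$ on $J_R$, then
$$
\Tr[\chi_R\gamma_\ell\chi_R]\le C(A^2\ell^{-3}+\ell^{-1}).
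$$
\end{lm}
\begin{proof}
Note that $\ell\ge1$, and that the potential in $h_\ell$ is at least $m^2=\ell^2/(8R^2)$ on $J_R$. Let $u_k$ be the normalized Dirichlet eigenfunctions of $h_\ell$ on $J_R$, with eigenvalues $\varepsilon_k\ge c(\ell^2+k^2)/R^2$. We apply Lemma~\ref{lm:key} to $\chi_Ru_k$ and sum over $k$.

Since $\|u_k'\|^2\le\varepsilon_k$, we have $\|(h_\ell-\varepsilon_k)\chi_Ru_k\|^2\le CR^{-2}\varepsilon_k$. These terms contribute at most $C\sum_k(\ell^2+k^2)^{-1}\le C/\ell$. By the maximum principle, the Dirichlet Green function obeys $0\le G(r,r')\le e^{-m|r-r'|}/(2m)$. Hence
$$
\sum_k\varepsilon_k^{-2}|u_k(r)|^2=\int G(r,r')^2dr'\le Cm^{-3},
$$
and the remaining terms contribute at most $Cm^{-3}Q_R(\chi_R)\le CA^2\ell^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $\Phi^{(\ell)}=\Phi-(\ell+\frac12)^2r^{-2}$, so that $K_\ell=\frac1\pi\int(\Phi^{(\ell)})_+^{1/2}dr$. By \eqref{eq:TF}, only relevant $R$ contribute to this integral. For such $R$ put $B=A+\min\{ZR,R^{-2}\}$. We claim that
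\begin{equation}\label{eq:local}
\Big|\Tr[\chi_R\gamma_\ell\chi_R]-\frac1\pi\int\chi_R^2\,(\Phi^{(\ell)})_+^{1/2}dr\Big|\le C(A^{1/2}+B^{3/8}).
\end{equation}
Summing over $R$ and using \eqref{eq:ends} then gives
$$
|\nu_\ell-K_\ell|\le CZ^{5/21}\log Z+C\sum_{R\in2^{\mathbb Z}}\min\{ZR,R^{-2}\}^{3/8}\le CZ^{1/4}.
$$

If $\ell^2\ge C_0B$ with $C_0$ a large constant, then the integral in \eqref{eq:local} vanishes and Lemma~\ref{lm:forb} proves the claim. So let $\ell^2<C_0B$. By \eqref{eq:TF} and Lemma~\ref{lm:ode},
$$
|\Phi^{(\ell)}|+R|(\Phi^{(\ell)})'|\le CB/R^2\qquad\text{on }J_R .
$$
Put $\delta=RB^{-1/4}$. Write $\chi_R^2=\sum_j\psi_j^2$ with $O(R/\delta)$ terms, where each $\psi_j$ is supported in an interval of length at most $2\delta$ and $|\psi_j^{(i)}|\le C\delta^{-i}$ for $i\le2$. Let $v_j$ be the value of $\Phi^{(\ell)}$ at a point of the support of $\psi_j$, and define
$$
\Lambda_j=R^{-2}(A+B^{3/4})+\big(Q_R(\psi_j)/\delta\big)^{1/2}.
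$$
Then $\delta^{-2}\le\Lambda_j$ and $|v_j|\delta^{-2}\le C\Lambda_j^2$. On the support of $\psi_j$ we have $|\Phi^{(\ell)}-v_j|+r^{-2}\le C\Lambda_j$.

For $p\in\real$ let $u_p=\psi_je^{ipr}$ and $\varepsilon=p^2-v_j$. Then $Q_R(u_p)=Q_R(\psi_j)\le\delta\Lambda_j^2$, and
$$
\|(h_\ell-\varepsilon)u_p\|^2\le C\delta\,(p^2\delta^{-2}+\Lambda_j^2)\le C\delta\,(\Lambda_j|\varepsilon|+\Lambda_j^2).
$$
If $R\le R_0$, Lemma~\ref{lm:mu} gives $\mu\le CA/R^2\le C\Lambda_j$. If $R>R_0$ and $\varepsilon<0$, then $|\varepsilon|\le v_j\le CR^{-4}\le C\Lambda_j$. In either case, Lemma~\ref{lm:key} and the bound $0\le\gamma_\ell\le1$ yield
$$
\big|\langle u_p,\gamma_\ell u_p\rangle-1_{p^2<v_j}\|\psi_j\|^2\big|\le C\delta\min\Big\{1,\frac{\Lambda_j}{|p^2-v_j|}\Big\}.
$$
Since $|p^2-v_j|\ge(|p|-(v_j)_+^{1/2})^2$, the integral of the right side over $p$ is at most $C\delta\Lambda_j^{1/2}$. By Plancherel's theorem $\Tr[\psi_j\gamma_\ell\psi_j]=\int\langle u_p,\gamma_\ell u_p\rangle\frac{dp}{2\pi}$. Therefore
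$$
\Big|\Tr[\psi_j\gamma_\ell\psi_j]-\frac1\pi\int\psi_j^2\,(\Phi^{(\ell)})_+^{1/2}dr\Big|\le C\delta\Lambda_j^{1/2}.
$$
As $\sum_jQ_R(\psi_j)=Q_R(\chi_R)$, H\"older's inequality gives
$$
\sum_j\delta\Lambda_j^{1/2}\le C(A^{1/2}+B^{3/8})+CR^{3/4}Q_R(\chi_R)^{1/4}.
$$
By \eqref{eq:Q} the last term is at most $CA^{1/2}$. This proves \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
We may assume $\lambda_0<\lambda_*$. Constants may now depend on $\lambda_0$. Put $\tau=Z^{-1/3}$ and $\lambda=\tau\sqrt{\ell(\ell+1)}\ge\lambda_0$. The terms covered by \eqref{eq:ends} and by Lemma~\ref{lm:forb} contribute to $\nu_\ell$ at most
$$
CZ^{-2/21}+CZ^{-1/21}\log Z=o(1).
$$
If $\lambda>2\lambda_*$, these are all the terms and $K_\ell=0$, so we are done.

Otherwise take $a,b,I,e_*$ from Section~2 and put $J=\tau I$. Let $\chi^2$ be the sum of those $\chi_R^2$ for which $J_R$ meets $[a\tau/2,2b\tau]$. Then $\chi\ge0$ is smooth and supported in $J$, equals $1$ on $[a\tau/2,2b\tau]$, and satisfies $|\chi^{(i)}|\le C\tau^{-i}$. Lemma~\ref{lm:forb} applies to all other relevant $R$. Hence
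\begin{equation}\label{eq:central}
\nu_\ell=\sum_{k\ge0}\langle\chi u_k,\gamma_\ell\chi u_k\rangle+o(1),
\end{equation}
where the $u_k$ are the normalized Dirichlet eigenfunctions of $h_\ell$ on $J$. By scaling, their eigenvalues are $\varepsilon_k=Z^{4/3}e_k$. Also,
$$
\|u_k\|_\infty^2\le2\|u_k'\|\le CZ^{2/3}(1+|e_k|)^{1/2}.
$$

We first estimate $Q_J(\chi u_k)$. Split $V=\varphi+(V-\varphi)$ and use Lemmas~\ref{lm:fine} and~\ref{lm:D}. For the term containing $\rho$, note that
$$
\big[|x-y|^{-2}\big]_r=\frac1{2r|y|}\log\frac{r+|y|}{|r-|y||}
$$
has $L^2(J)$-norm at most $C\tau^{-3/2}$ when $|y|\in J$, and that $\int\rho=Z$. We obtain
\begin{align}
Q_J(\chi u_k)&\le o(Z^2)+CZ^{8/15}\tau^{-2}\|u_k\|_\infty^2+CZ\tau^{-3/2}\|u_k\|_\infty\notag\\
&\le o(Z^2)(1+|e_k|)^{1/2}.\label{eq:Qfine}
\end{align}

Suppose that $e_k>e_*$. Then $\|(h_\ell-\varepsilon_k)\chi u_k\|^2\le CZ^2e_k$. By Lemma~\ref{lm:key}, \eqref{eq:Qfine} and \eqref{eq:high}, these $k$ contribute to \eqref{eq:central} at most
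$$
CZ^{-2/3}\sum_k(1+\tau^2k^2)^{-1}\le CZ^{-1/3}.
$$

There are $O(Z^{1/3})$ indices with $e_k\le e_*$. Let $\zeta$ vanish on $[a\tau,b\tau]$, equal $1$ outside $[a\tau/2,2b\tau]$, and satisfy $|\zeta'|\le C/\tau$. For these indices,
$$
\|(\zeta u_k)'\|^2+e_*Z^{4/3}\|\zeta u_k\|^2\le\langle\zeta u_k,(h_\ell-\varepsilon_k)\zeta u_k\rangle=\|\zeta'u_k\|^2\le CZ^{2/3}.
$$
Thus $\|\chi u_k\|^2=1-O(Z^{-2/3})$ and $\|(h_\ell-\varepsilon_k)\chi u_k\|^2\le CZ^{4/3}$. Moreover $\mu^2\le CZ^{40/21}=o(Z^2)$. If $|t_k|\ge\eta/2$, Lemma~\ref{lm:BS} gives $|\varepsilon_k|\ge cZ|t_k|$, and Lemma~\ref{lm:key} yields
$$
\big|\langle\chi u_k,\gamma_\ell\chi u_k\rangle-1_{t_k<0}\big|\le o(1)\,t_k^{-2}+CZ^{-2/3}.
$$
For fixed $\eta$ these errors add up to $o(1)$. An index with $|t_k|<\eta/2$ contributes a number in $[0,1]$. Therefore
$$
\#\{k\ge0:t_k\le-\eta/2\}-o(1)\le\nu_\ell\le\#\{k\ge0:t_k<\eta/2\}+o(1).
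$$
Finally, $\kappa$ is Lipschitz and $|\lambda-(\ell+\frac12)\tau|\le C\tau^2$. So $t_k=k+\frac12-K_\ell+O(\tau)$, and (b) follows.
\end{proof}

It remains to prove (c). Part (b) gives $|\nu_\ell-K_\ell|\le\frac12+2\eta$ for large $Z$, so the upper limit is at most $\frac12$. For the converse, fix a small $\eta$ and a large $\ell$, and let $Z$ run from $\lfloor(\ell/\lambda_*)^3\rfloor$ to $\lfloor(\ell/\lambda_0)^3\rfloor$. Then $K_\ell$ passes from $0$ to a value of order $\ell$, in steps of size $O(Z^{-2/3})$. For one of these $Z$ we therefore have $\frac12-3\eta\le K_\ell\le\frac12-2\eta$. Part (b) then gives $\nu_\ell\le\eta$, so $K_\ell-\nu_\ell\ge\frac12-4\eta$. Letting $\ell\to\infty$ and then $\eta\to0$ finishes the proof of Theorem~\ref{thm:main}.

\end{document}
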